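\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\MG}{\mathcal{M}_G}
\newcommand{\RR}{\mathbb{R}}

\title{Prescribing Riemannian Symmetries\\ by Two Local Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chirvasitu's theorem on generic invariant metrics for a compact Lie group $G$ acting on a compact manifold $M$. For a principal action with no open orbit, in dimension at least two, the invariant metrics whose isometries preserve every orbit form an open dense set. For a free action on a connected manifold with $\dim M/G\ge 2$, so do the invariant metrics whose isometry group is $G$. Each density statement comes from an explicit perturbation by powers of an invariant coordinate function, and openness comes from averaging. The proof needs neither Ebin's rigidity and semicontinuity theorems nor the structure theory of compact Lie groups.
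\end{abstract}

\section{Introduction}

Many kinds of objects are flexible enough to have any reasonable group as their full group of symmetries. For example, one can realize
\begin{enumerate}[(1)]\itemsep=0pt
\item all finite groups by finite graphs~\cite{frucht},
\item all compact metrizable groups by compact metric spaces~\cite{mell},
\item all compact Lie groups by compact Riemannian manifolds~\cite{bd,sz}.
\end{enumerate}
In the last setting one can ask for more, by fixing the action in advance.

\begin{Question}
Let a compact Lie group $G$ act smoothly on a compact manifold $M$. Does a typical $G$-invariant metric have isometries beyond those forced on it by $G$?
\end{Question}

For trivial $G$, Ebin~\cite[Section~8]{eb} showed that in dimension $\ge 2$ the metrics with no non-trivial isometry form an open dense set. Chirvasitu's equivariant version~\cite[Theorem~1.3]{c1} concerns the space $\MG(M)$ of invariant metrics, with its $C^\infty$ topology, and has two parts.
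\begin{itemize}\itemsep=0pt
\item If the action is principal and the components of $M$ have dimension $\ge \dim G+3$, the metrics whose isometries preserve all orbits form a dense $G_\delta$ set.
\item If in addition $G$ is connected, the action is free and the dimension is $\ge 2\dim G+1$, the metrics with isometry group $G$ form an open dense set.
\end{itemize}
The second part has to be read for connected $M$, as in~\cite[Remark~4.5]{c1}, or else one component at a time; see Example~\ref{ex:disc}. The recent sequel~\cite[Theorems~0.1--0.3]{c2} points this out and repairs a gap in the original proof. It also proves openness in the first part, allows disconnected $G$ in the second, and weakens both dimension hypotheses to $\dim M/G\ge 2$.

The purpose of this paper is to give a simpler proof. The statement we obtain contains all of these genericity results.

\begin{Theorem}\label{th:main}
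Consider a smooth action of a compact Lie group $G$ on a compact manifold $M$.
\begin{enumerate}[$(a)$]\itemsep=0pt
\item Suppose that
\begin{itemize}\itemsep=0pt
\item the action is principal $($Definition~$\ref{def:princ})$,
\item the orbits have codimension $\ge 1$, and
\item the components of $M$ have dimension $\ge 2$.
\end{itemize}
Then the metrics whose isometries preserve every $G$-orbit are open and dense in $\MG(M)$.
\item Suppose that
\begin{itemize}\itemsep=0pt
\item the action is free, and
\item the orbits have codimension $\ge 2$.
\end{itemize}
Then, for an open dense set of $g\in\MG(M)$, every isometry of $g$ agrees on each component of $M$ with an element of $G$; indeed the set of all such $g$ is open and dense. For connected $M$ these are exactly the metrics with isometry group $G$.
\end{enumerate}
\end{Theorem}

Both density proofs rest on the same elementary fact. If a function $x$ vanishes simply at $p$, a perturbation proportional to $x^k$ changes the $k$-th derivative at $p$ in the $x$ direction and leaves all lower derivatives alone. A single direction across the orbits therefore provides as many independent parameters as we wish.

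Section~\ref{se:prel} lists the textbook facts we use and proves a compactness lemma for isometries.

Section~\ref{se:vert} proves part $(a)$. We use the parameters to move the values at $p$ of the scalar curvature and its iterated Laplacians off a set of measure zero. This is an equivariant form of the dimension count in~\cite{sun,ls}. It replaces the search for curvature maxima and the deformation of geodesic spheres in~\cite{c1,c2}.

Section~\ref{se:maxrig} proves part $(b)$. There the parameters make the brackets $[X,Y]$, $[X,[X,Y]],\dots$ of two horizontal vector fields span the tangent space of an orbit. This replaces the case analysis of~\cite{c2}, which involves generators of compact Lie algebras and O'Neill tensors. Each of these two sections ends with a comparison to earlier work.

\section{Preliminaries}\label{se:prel}

Manifolds are smooth and have no boundary; their components may have different dimensions. Throughout, $G$ is a compact Lie group acting smoothly on a compact manifold $M$, ``invariant'' means $G$-invariant, and
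\[
\pi\colon M\to B:=M/G
\]
is the orbit map. The isometry group of a metric $g$ is written $\aut(g)$. The space $\MG=\MG(M)$ is open in the Fr\'echet space of invariant symmetric $2$-tensors. It is thus metrizable, and by Baire's theorem any countable intersection of open dense subsets is dense.

\begin{Definition}
Following~\cite{c1}, we call a tangent vector \emph{vertical} if it is tangent to an orbit, and a metric $g\in\MG$ \emph{vertical} if $\pi\circ\varphi=\pi$ for all $\varphi\in\aut(g)$. The set of vertical metrics is $\MG^v$. A vector is \emph{horizontal} for $g$ if it is orthogonal to the orbit through its base point.
\end{Definition}

Let $R_g$ be the scalar curvature of $g$ and $\Delta_g=-\operatorname{div}\operatorname{grad}$ its Laplacian. In dimension $n$ they change conformally as follows~\cite[Theorem~1.159]{bes}:
\begin{align}
R_{e^{2f}g}&=e^{-2f}\bigl(R_g+2(n-1)\Delta_g f-(n-1)(n-2)|df|_g^2\bigr),\label{eq:R}\\
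\Delta_{e^{2f}g}\,u&=e^{-2f}\bigl(\Delta_g u-(n-2)\,g(df,du)\bigr).\label{eq:D}
\end{align}
We also use the following standard facts (see~\cite[Chapters~1--3]{hir} for the first two).
\begin{enumerate}[(F1)]\itemsep=0pt
\item A smooth map from a manifold of dimension $<N$ to $\RR^N$ has image of measure zero.
\item A compact manifold embeds in some $\RR^m$, and any smooth map sufficiently $C^1$-close to such an embedding is again an embedding.
\item Some neighborhood of the identity in $GL_n(\RR)$ contains no non-trivial subgroup.
\item An isometry of a connected Riemannian manifold that fixes a point, and has differential $\id$ there, is the identity.
\end{enumerate}

The next lemma is also well known.

\begin{Lemma}\label{le:cpct}
If $g_k\to g$ are metrics on $M$ and $\varphi_k\in\aut(g_k)$, then a subsequence of $(\varphi_k)$ converges in $C^\infty$ to an element of $\aut(g)$. In particular, $\aut(g)$ is a compact group in the $C^\infty$ topology.
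\end{Lemma}

\begin{proof}
The $g_k$ are uniformly comparable with $g$, so the differentials $d\varphi_k$ are uniformly bounded. By the Arzel\`a--Ascoli theorem we may assume that the $\varphi_k$ converge uniformly. Locally, and for large $k$, we can then write them in fixed charts. Since $\varphi=\varphi_k$ preserves the Levi-Civita connection of $g_k$, we have
\[
\partial_i\partial_j\varphi^a=\Gamma_{ij}^{\ell}\,\partial_\ell\varphi^a-(\Gamma^a_{bc}\circ\varphi)\,\partial_i\varphi^b\,\partial_j\varphi^c ,
\]
where the Christoffel symbols $\Gamma$ of $g_k$ converge with all their derivatives. This identity and its derivatives bound the derivatives of $\varphi_k$ of each order in turn, so the convergence is $C^\infty$. The same argument applies to $\varphi_k^{-1}$. The limit is therefore a diffeomorphism, and it preserves $g$ because $\varphi_k^*g_k=g_k$.
\end{proof}

\section{Vertical metrics}\label{se:vert}

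\begin{Definition}\label{def:princ}
The action is \emph{principal} if every isotropy group $G_p$ acts trivially on the normal space $T_pM/T_p(Gp)$.
\end{Definition}

Free actions are principal. For a principal action, the slice theorem~\cite[Theorem~I.2.1]{aud} says that each orbit $Gp$ has a neighborhood equivariantly diffeomorphic to
\begin{equation}\label{eq:tube}
(G/G_p)\times\RR^c,
\end{equation}
where $c$ is the codimension of the orbit and $G$ acts on the first factor only. Hence $B$ is a compact manifold and $\pi$ is a submersion.

\begin{Theorem}\label{th:vert}
For a principal action, $\MG^v$ is open in $\MG$. It is dense if the orbits have codimension $\ge 1$ and the components of $M$ have dimension $\ge 2$.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{th:vert}: openness]
Let $g_k\to g$ in $\MG$, with $g$ vertical. Choose an embedding $\iota\colon B\to\RR^m$, put $F=\iota\circ\pi$, and average with respect to Haar probability measure:
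\[
F_k:=\int_{\aut(g_k)}F\circ\varphi\;d\varphi .
\]
We have $F\circ\varphi=F$ for all $\varphi\in\aut(g)$, so Lemma~\ref{le:cpct} gives
\[
\sup_{\varphi\in\aut(g_k)}\|F\circ\varphi-F\|_{C^1}\longrightarrow 0 .
\]
Thus $F_k\to F$ in $C^1$. The map $F_k$ is invariant under $\aut(g_k)$, hence under $G$, and so factors as $\iota_k\circ\pi$. Composing with local sections of $\pi$ shows that $\iota_k$ is smooth and that $\iota_k\to\iota$ in $C^1$. By (F2), $\iota_k$ is injective for large $k$. For such $k$ and $\varphi\in\aut(g_k)$, the equality $F_k\circ\varphi=F_k$ implies $\pi\circ\varphi=\pi$.
\end{proof}

For the rest of the proof we assume the dimension hypotheses of Theorem~\ref{th:vert}. We will tell orbits apart by the following invariant.

\begin{Notation}
Fix an integer $N$ larger than the dimension of every component of $M$, and set
\[
I_g:=\bigl(R_g,\ \Delta_gR_g,\ \dots,\ \Delta_g^{N-1}R_g\bigr)\colon M\to\RR^N .
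\]
Note that $I_g\circ\varphi=I_g$ for every $\varphi\in\aut(g)$.
\end{Notation}

\begin{Proposition}\label{pr:sep}
For every $p\in M$ and every invariant open set $U\ni p$, the set
\[
\mathcal{S}(p,U):=\{g\in\MG\mid I_g(p)\notin I_g(M\setminus U)\}
\]
is open and dense in $\MG$.
\end{Proposition}

\begin{proof}
It is open because $M\setminus U$ is compact and $I_g$ depends continuously on $g$ in the uniform norm.

For density, fix $g\in\MG$. Since $c\ge1$ in \eqref{eq:tube}, there is an invariant smooth function $x$ supported in $U$ with $x(p)=0$ and $|dx|_g=1$ at $p$. For $t\in\RR^N$ put
\[
g_t:=\exp\Bigl(2\sum_{k=1}^N t_k\,x^{2k}\Bigr)\,g\in\MG,\qquad \Phi(t):=I_{g_t}(p)\in\RR^N .
\]
We claim that the smooth map $\Phi$ has invertible differential at $0$.

Work on the component of $p$, of dimension $n\ge2$, and write $R=R_g$, $\Delta=\Delta_g$. Let $L_jf$ be the derivative at $s=0$ of the $j$-th entry of $I_{e^{2sf}g}$. By \eqref{eq:R} and \eqref{eq:D},
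\begin{align*}
L_1f&=2(n-1)\Delta f-2Rf,\\
L_{j+1}f&=\Delta L_jf-2f\,\Delta^{j}R-(n-2)\,g(df,d\Delta^{j-1}R).
\end{align*}
Hence $L_j$ is $2(n-1)\Delta^j$ plus a differential operator of order $<2j$. All derivatives of $x^{2k}$ of order $<2k$ vanish at $p$, so
\[
\frac{\partial\Phi_j}{\partial t_k}(0)=L_j(x^{2k})(p)=
\begin{cases}
0&\text{if }k>j,\\
2(n-1)(-1)^j(2j)!&\text{if }k=j.
\end{cases}
\]
The Jacobian matrix is triangular with non-zero diagonal, which proves the claim.

By the inverse function theorem, the image under $\Phi$ of any neighborhood of $0$ has non-empty interior. By (F1), $I_g(M)$ has measure zero. There are therefore arbitrarily small $t$ with $I_{g_t}(p)\notin I_g(M)$. Since $g_t=g$ near $M\setminus U$, we have $I_{g_t}(M\setminus U)\subseteq I_g(M)$. These $g_t$ thus lie in $\mathcal{S}(p,U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:vert}: density]
Let $p$ run through a countable dense subset of $M$. For each such $p$, let $U$ run through the preimages of a countable base of open neighborhoods of $\pi(p)$. By Baire's theorem, the intersection of the corresponding sets $\mathcal{S}(p,U)$ is dense.

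Take $g$ in that intersection and $\varphi\in\aut(g)$. From $I_g(\varphi(p))=I_g(p)$ we get $\varphi(p)\in U$ for all the chosen pairs $(p,U)$. So $\pi\circ\varphi=\pi$ on a dense subset of $M$, and by continuity everywhere.
\end{proof}

\subsection{Comparison with the literature}

The density proofs in~\cite{c1,c2} follow Ebin's plan. An infinite sequence of deformations first concentrates the maximum of $|R_g|$ on one orbit. The metric is then deformed along a small geodesic sphere transverse to that orbit. In~\cite{c1} the sphere is made rigid by Ebin's theorem. In~\cite{c2} this is done by induction on the codimension, with a separate argument in codimension two.

Proposition~\ref{pr:sep} belongs to a different tradition, in which one moves a jet at a point off the small set of jets occurring elsewhere and then applies Baire's theorem. This is the method of Sunada~\cite[Proposition~1]{sun} and of Liimatainen and Salo~\cite{ls} for excluding local isometries and local conformal maps. Curvature invariants and transversality serve a similar purpose for pseudoconvex boundaries in~\cite{bsw,sz}. The point of the particular choices $I_g$ and $g_t$ is that they respect the group action and reduce the count to one triangular matrix.

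Openness is deduced in~\cite{c2} from Ebin's semicontinuity theorem~\cite[Theorem~8.1]{eb}, a consequence of his slice theorem for the space of metrics. Averaging is a classical way to compare nearby actions~\cite{pal,gk}. It is especially quick here, since no conjugating diffeomorphism is required.

\section{Maximal rigidity}\label{se:maxrig}

In this section the action is free.

\begin{Definition}
A metric $g\in\MG$ is \emph{maximally rigid} if every $\varphi\in\aut(g)$ agrees on each component of $M$ with some element of $G$. The set of such metrics is $\MG^{\max}$.
\end{Definition}

If $M$ is connected, or if $G$ is trivial, this is the condition $\aut(g)=G$ of~\cite{c1}. In general the element of $G$ must be allowed to depend on the component, as observed in~\cite[Remarks~1.7]{c2}.

\begin{Example}\label{ex:disc}
Let $G$ be connected and non-trivial, and let $M$ have $\ell\ge2$ components. Acting on each component separately embeds $G^\ell$ in $\aut(g)$ for every $g\in\MG$. So $\aut(g)$ is never $G$, and maximal rigidity means that $\aut(g)=G^\ell$.
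\end{Example}

\begin{Theorem}\label{th:max}
For a free action, $\MG^{\max}$ is open in $\MG$. It is dense if the orbits have codimension $\ge2$.
\end{Theorem}

This recovers the realization theorem of~\cite{bd,sz}.

\begin{Corollary}
Any compact Lie group is the full isometry group of a compact connected Riemannian manifold.
\end{Corollary}

\begin{proof}
Embed $G$ in a unitary group $U(m)$, and apply Theorem~\ref{th:max} to its action on $U(m)\times S^2$ by left translation of the first factor.
\end{proof}

Fix a finite set $P\subset M$ meeting every component. As in~\cite[Lemma~4.6]{c1}, maximal rigidity can be tested on isotropy groups.

\begin{Lemma}\label{le:test}
A metric $g\in\MG$ is maximally rigid if and only if it is vertical and the group
\[
K_p(g):=\{d\varphi_p\mid\varphi\in\aut(g),\ \varphi(p)=p\}\subset GL(T_pM)
\]
is trivial for every $p\in P$.
\end{Lemma}

\begin{proof}
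A maximally rigid metric is clearly vertical. Any of its isometries fixing $p$ agrees near $p$ with an element of $G_p=\{1\}$, so $K_p(g)$ is trivial.

Conversely, let $\varphi\in\aut(g)$ and $p\in P$. Verticality gives $\gamma\in G$ with $\varphi(p)=\gamma p$. The isometry $\gamma^{-1}\varphi$ fixes $p$, so its differential there is $\id$. By (F4), $\varphi=\gamma$ on the component of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max}: openness]
Let $g_k\to g$ in $\MG$, with $g$ maximally rigid. By Theorem~\ref{th:vert}, $g_k$ is vertical for large $k$. For $p\in P$ the group $K_p(g)$ is trivial, so Lemma~\ref{le:cpct} shows that $K_p(g_k)$ eventually lies in any given neighborhood of the identity. By (F3) it is eventually trivial, and Lemma~\ref{le:test} applies.
\end{proof}

Assume from now on that the orbits have codimension $\ge2$, and let $r=\dim G$.

\begin{Notation}\label{not:Z}
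Given $p\in M$, choose a chart of $B$ centered at $\pi(p)$. Choose smooth functions $x,y$ on $B$ that agree near $\pi(p)$ with the first two coordinates, and vector fields $\xi,\eta$ on $B$ that agree there with $\partial_x,\partial_y$. We regard $x,y$ also as invariant functions on $M$. For $g\in\MG$ let $X,Y$ be the $g$-horizontal lifts of $\xi,\eta$, and put
\[
Z_j(g):=(\ad_X^{\,j}Y)(p),\qquad j\ge1,
\]
where $\ad_X=[X,\,\cdot\,]$. These vectors are vertical, because $[\xi,\eta]=0$ near $\pi(p)$.
\end{Notation}

\begin{Proposition}\label{pr:br}
For every $p\in M$, the set
\[
\mathcal{B}(p):=\{g\in\MG\mid Z_1(g),\dots,Z_r(g)\text{ form a basis of }T_p(Gp)\}
\]
is open and dense in $\MG$.
\end{Proposition}

\begin{proof}
It is open because each $Z_j$ is continuous in $g$.

For density, suppose that for some $1\le j\le r$ the vectors $Z_1(g),\dots,Z_{j-1}(g)$ are independent and $Z_j(g)$ lies in their span. We will make $Z_1,\dots,Z_j$ independent by an arbitrarily small change of $g$. At most $r$ such changes then bring any metric into $\mathcal{B}(p)$.

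Choose an invariant vertical vector field $V$ with $V(p)$ outside that span. This is possible because the tube \eqref{eq:tube} is now $G\times\RR^c$: take a left-invariant field on $G$ times a bump function on $\RR^c$. For $t\in\RR$ define a bundle map $A_t\colon TM\to TM$ by
\[
A_tv:=v+t\,x^j\,dy(v)\,V .
\]
It commutes with $G$, fixes vertical vectors, satisfies $d\pi\circ A_t=d\pi$, and has inverse $A_{-t}$. So
\[
g_t(u,v):=g(A_{-t}u,A_{-t}v)
\]
is an invariant metric, and $g_t\to g$ as $t\to0$. The $g_t$-horizontal lifts of $\xi,\eta$ are the images under $A_t$ of the $g$-horizontal lifts $X,Y$. Near $p$ they are
\[
A_tX=X,\qquad A_tY=Y+t\,x^jV .
\]
Since $x(p)=0$ and $dx(X)=1$ near $p$, the Leibniz rule gives
\[
Z_i(g_t)=Z_i(g)\quad(i<j),\qquad Z_j(g_t)=Z_j(g)+t\,j!\,V(p).
\]
These $j$ vectors are independent for every $t\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max}: density]
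By Theorem~\ref{th:vert} and Proposition~\ref{pr:br}, the set
\[
\MG^v\cap\bigcap_{p\in P}\mathcal{B}(p)
\]
is open and dense. Let $g$ belong to it, and let $\varphi\in\aut(g)$ fix a point $p\in P$.

Since $\pi\circ\varphi=\pi$, the isometry $\varphi$ preserves the vertical distribution, and hence the horizontal one. It therefore preserves the horizontal lift of every vector field on $B$, and all iterated brackets of such lifts. In particular $d\varphi_p$ fixes every horizontal vector at $p$, as well as $Z_1(g),\dots,Z_r(g)$. These vectors span $T_pM$, so $d\varphi_p=\id$. By Lemma~\ref{le:test}, $g$ is maximally rigid.
\end{proof}

Theorems~\ref{th:vert} and~\ref{th:max} together give Theorem~\ref{th:main}.

\subsection{Comparison with the literature}

The observation that the isotropy group of a vertical metric fixes brackets of horizontal fields appears in~\cite{c2}. The proof there goes on to perturb the value of the curvature of the horizontal distribution at one point. When $\dim B\ge3$ this yields enough vectors to generate the identity component of $G$, by the structure theory of compact Lie algebras and Kuranishi's theorem on pairs of generators. When $\dim B=2$ it yields only one vector, and a further result on prescribing O'Neill tensors supplies the others.

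The vectors $Z_j$ are, up to sign and normalization, the successive derivatives of one curvature component in one direction. Using them gives $\dim G$ independent vectors over any base of dimension $\ge2$, so no cases arise and the Lie algebra of $G$ enters only as a vector space. Proposition~\ref{pr:br} is an equivariant, one-point form of the classical fact that a generic pair of vector fields is bracket generating~\cite{lob}. It is also related to the existence of connections with full holonomy over a base of dimension $\ge2$~\cite[Chapter~II, Section~8]{kn}.

\end{document}
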